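# Parity Games on Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parity games have recently been shown to be solvable in polynomial time, but the published bounds have degree about 40. Much better bounds are known for arenas of bounded tree-depth, tree-width or clique-width. They do not apply to planar arenas, on which all three parameters are unbounded. We show that planar parity games with $n$ vertices and any number of ranks can be solved deterministically in time $\tilde O(n^8)$. For planar mean-payoff games with weights of absolute value at most $w_{\max}$, the time is $\tilde O(n^6(n+\log w_{\max})^2)$. The algorithm is not recursive and does not use the general polynomial-time method. We first solve systems of monotone equations on plane graphs, using Euler's formula to show that locally consistent probability distributions reveal the solution. We then reduce games to such systems.

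## 1 Introduction

In a parity game, players $\mathrm E$ and $\mathrm O$ push a token along the edges of a directed graph whose vertices carry natural numbers called ranks. Every vertex has an owner, who selects the next edge and loses if there is none. An infinite play is won by $\mathrm E$ exactly when the largest rank visited infinitely often is even. Solving the game means finding the winner from every vertex. This task underlies model checking for the modal $\mu$-calculus and the synthesis of reactive systems.

One long line of work asks which structural properties of the graph make the task easier. Obdržálek gave polynomial-time algorithms for bounded tree-width [16] and clique-width [17]. Fearnley and Schewe [9] and Ganardi [10] placed the tree-width case in $\mathrm{NC}^2$ and $\mathrm{LOGCFL}$, respectively, and Staniszewski [19] placed bounded tree-depth in $\mathrm{AC}^0$. These algorithms summarize a part of the game by its behavior on an interface of constant size. Planar graphs, starting with grids, have no such interfaces.

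For arbitrary graphs, the quasipolynomial algorithm of Calude et al. [2] was followed in 2026 by a polynomial one due to OpenAI [18]; see [4, 8, 15] for accounts of it. The best published bound that we know of is $O(m+n^{40}(d+1))$ arithmetic operations for $n$ vertices, $m$ edges and $d$ ranks. Comin [4, Corollary 3] derives it from an algorithm of Hajiaghayi and Mittal. We know of no better polynomial bound for planar arenas.

This paper proves that **planar parity games can be solved in deterministic time $\tilde O(n^8)$**, whatever the number of ranks (Corollary 14). The result follows from a theorem about planar mean-payoff games (Theorem 13). Both bounds include the cost of arithmetic on long numbers.

Section 2 defines planar systems, a nonlinear version of the equations satisfied by a harmonic function. Section 3 collects tools, the main one being a form of Euler's formula that can be averaged over local probability distributions. Section 4 uses them to solve planar systems. Section 5 turns a planar game into a single planar system whose solution is positive where $\mathrm E$ wins and negative where $\mathrm O$ wins.

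### Related Work

Counting sign changes in a plane graph with Euler's formula goes back to Cauchy's rigidity theorem, and underlies Banchoff's discrete critical point theory [1]. The use closest to ours is the proof of Tutte's embedding theorem by Gortler, Gotsman and Thurston [11], who also perturb functions to remove ties. Those arguments concern one globally defined object. We apply the count to a family of local distributions that need not come from any global object, and use it to analyze an algorithm.

Locally consistent distributions are a standard relaxation in constraint satisfaction and graphical models [21]. Our choice of discretization uses reweighting in the tradition of Littlestone [14] and Clarkson [3]. OpenAI's search [18] also keeps multiplicative weights on numerical guesses, and that idea prompted ours. It uses them inside a recursion of logarithmic depth, which is the source of its large exponent. Clipped game equations appear, for instance, in [15]. The encoding of ranks by weights is classical [12].

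## 2 Definitions and Notation

### 2.1 Basic Notation

Logarithms are binary, and $\operatorname{med}(a,b,c)$ is the median of three numbers. Running times refer to a random-access machine with logarithmic word size. The notation $\tilde O$ hides factors polylogarithmic in the length of the input. We write $u\sim v$ when $u$ and $v$ are adjacent in an undirected graph.

### 2.2 Arenas, Games, Weights

An *arena* is a directed graph $G=(V=V_{\mathrm E}\uplus V_{\mathrm O},E)$, with loops allowed. It is *planar* if its underlying undirected graph is planar. A *mean-payoff game* adds integer edge weights $w$ to an arena without dead ends. Player $\mathrm E$ wins a play if the lower limit of its average weights is nonnegative.

Parity games [6] and mean-payoff games [5] are positionally determined. The vertices split into winning regions $W_{\mathrm E}$ and $W_{\mathrm O}$, and each player $\mathrm X$ has one positional strategy $\rho_{\mathrm X}$ that wins from all of $W_{\mathrm X}$ and keeps the play in $W_{\mathrm X}$.

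For both kinds of game, we can pass to an arena without dead ends and integer weights with the following property.

> $(\star)$ Every nonempty closed walk in $W_{\mathrm E}$ consistent with $\rho_{\mathrm E}$ has weight at least $1$. Every nonempty closed walk in $W_{\mathrm O}$ consistent with $\rho_{\mathrm O}$ has weight at most $-1$.

It suffices to ensure this for simple cycles. In an $n$-vertex mean-payoff game, replace $w$ by $(n+1)w+1$. In a parity game, give each dead end a loop and a rank that is losing for its owner. Then renumber the ranks into $\{0,\dots,2n\}$, preserving order and parity, and put $w(v,u)=(-n)^{\mathit{rank}(v)}$. On a simple cycle, the largest rank then determines the sign of the weight.

### 2.3 Planar Systems

**Definition 1.** A *planar system* of size $N$ and precision $\Lambda\ge N$ consists of:

- a simple, 2-connected, cubic plane graph $H$ with $N$ vertices;
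- a vertex $o$ of $H$, called the *root*;
- for every vertex $v\ne o$, a function $f_v:\mathbb R^3\to\mathbb R$ with arguments indexed by the neighbors of $v$.

Here $\Lambda$ is an integer, and we put $\varepsilon=2^{-\Lambda}$. Raising any one argument of $f_v$ by $t>0$ must raise its value by at least $\varepsilon t$ and at most $2t$. The sign of $f_v$ at $b$-bit dyadic arguments must be computable in time $\tilde O(b+\Lambda)$.

A *solution* is a vector $y\in\mathbb R^{V(H)}$ with $y_o=0$ and $\|y\|_\infty\le2^\Lambda$ such that
$$f_v\big((y_u-y_v)_{u\sim v}\big)=0\qquad\text{for all }v\ne o .$$

We need a quantitative maximum principle for a single equation.

**Lemma 2.** *Let $f_v(a)=f_v(b)=0$ and $\Delta=\|a-b\|_\infty>0$. Then $a-b$ has a coordinate that is at least $\varepsilon\Delta/4$ and a coordinate that is at most $-\varepsilon\Delta/4$.*

*Proof.* By symmetry, assume $a_1-b_1=\Delta$. If both other coordinates of $a-b$ exceeded $-\varepsilon\Delta/4$, we would have $f_v(a)-f_v(b)>\varepsilon\Delta-2\cdot2\cdot\varepsilon\Delta/4=0$. ∎

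## 3 Tools

Fix a planar system with a solution $y$.

### 3.1 Scopes and Angles

Every face of $H$ is bounded by a simple cycle. Triangulate each face, including the outer one, by drawing chords from one of its vertices. Parallel edges may arise and are treated as distinct. By Euler's formula, the resulting plane graph $H^+$ has $3N-6$ edges and $2N-4$ faces.

Give every edge of $H^+$ an arbitrary *reference orientation*. For a vector $x$ indexed by vertices and an edge $e$ oriented from $u$ to $v$, write $x_e=x_v-x_u$.

A *corner* at $v$ is the sector between two consecutive edges of $H$ at $v$. List the edges of $H^+$ in a corner in rotational order as $e_0,\dots,e_k$. Thus $e_0$ and $e_k$ belong to $H$, and the others are chords. The *angles* of the corner are the pairs $(e_i,e_{i+1})$ for $0\le i<k$ and $(e_0,e_i)$ for $2\le i\le k$. Their *apex* is $v$. Angles of different corners are regarded as different objects.

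**Definition 3.** A *scope* consists of three edges and three angles between them, each angle having a sign. There are three kinds.

- The *star* at $v$ consists of the three edges of $H$ at $v$. Its angles are the pairs $(e_0,e_k)$ of the three corners at $v$, all with sign $+$.
- A *triangle* consists of the edges of a face of $H^+$. Its angles are the three angles of that face, all with sign $-$.
- A *wedge* consists of the edges $e_0,e_i,e_{i+1}$ of a corner, where $1\le i<k$. The angles $(e_0,e_i)$ and $(e_i,e_{i+1})$ have sign $+$, and $(e_0,e_{i+1})$ has sign $-$.

There are $O(N)$ scopes and angles.

**Observation 4.** *Every angle $\alpha$ belongs to exactly two scopes: to a scope $\alpha^+$ with sign $+$, and to a scope $\alpha^-$ with sign $-$.*

*Proof.* Number the wedges of a corner by $i$. For $1\le i<k$, the angle $(e_i,e_{i+1})$ is positive in wedge $i$ and negative in a triangle. The angle $(e_0,e_i)$ is positive in wedge $i$ if $i<k$, and in the star if $i=k$. It is negative in wedge $i-1$ if $i>1$, and in a triangle if $i=1$. ∎

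Suppose that the three edges of a scope are given directions. Call an angle *mixed* if one of its edges enters the apex and the other leaves it. The *score* of the scope is the sum of the signs of its mixed angles.

**Observation 5.**

1. *A star has score $0$ if its edges all enter or all leave its center, and score $2$ otherwise.*
2. *A triangle has score $-3$ if it is a directed cycle, and score $-1$ otherwise.*
3. *A wedge has nonnegative score.*

The first two items are immediate. For the third, if $(e_0,e_{i+1})$ is mixed, then so is one of the two positive angles.

If all scopes take their directions from one orientation of $H^+$, the scores add up to zero by Observation 4. If no triangle is a directed cycle, the triangles contribute $-(2N-4)$, so at least two stars must have score $0$. This argument is linear in the scores, and it compares different scopes only on pairs of edges. We can therefore use it when there is no global orientation.

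### 3.2 Local Distributions

The triangles and the stars at vertices $v\ne o$ are called *constrained*. There are fewer than $3N$ constrained scopes, and each edge lies in at most four of them.

Assign real numbers $\xi_e$ to the edges of such a scope, changing the sign whenever an edge is read against its reference orientation. The assignment *satisfies* a triangle if the numbers read around it add up to zero. It satisfies the star at $v$ if the numbers read away from $v$ form a zero of $f_v$. The numbers $y_e$ satisfy all constrained scopes.

Suppose that every edge $e$ has a finite set of at least two *cut points* whose convex hull contains $y_e$. The closed intervals between consecutive cut points are the *bins* of $e$.

**Definition 6.** An *entry* of a scope selects one bin for each of its edges. For a constrained scope, the product of the selected bins must contain a satisfying assignment.

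A *family* $\mu$ assigns to every scope $\tau$ a probability distribution $\mu_\tau$ on its entries.

For an angle $\alpha=(e,e')$ and real numbers $a,b$, the *test* $A_{a,b}$ is the event that exactly one of the following holds: the bin of $e$ has left endpoint at least $a$; the bin of $e'$ has left endpoint at least $b$. The *discrepancy* of $\mu$ is
$$\operatorname{disc}(\mu)=\sum_\alpha\ \max_{a,b}\ \big|\mu_{\alpha^+}(A_{a,b})-\mu_{\alpha^-}(A_{a,b})\big| .$$

A family of discrepancy zero always exists. Choose for each edge $e$ one bin containing $y_e$, and let every scope select these bins with probability one.

**Lemma 7.** *Suppose that each edge has $O(N)$ bins and that the lists of entries are given. In time $\tilde O(N^5)$ one can compute a family of discrepancy at most $1/4$ whose probabilities are dyadic numbers with $O(\log N)$ bits.*

This is an application of a known method for bilinear games. The proof is in Appendix A.

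### 3.3 Weighted Grids

Cut points will be chosen from an exponentially large grid.

**Lemma 8.** *Let $Q$ consist of $2^L$ equally spaced numbers, and let $q$ be a positive integer. One can maintain a function $S:Q\to\mathbb R$, initially zero, under the following operations.*

1. *Add a dyadic number from $[0,1]$ with $O(\log q)$ bits to $S$ on an interval of $Q$, in time $\tilde O(L)$.*
2. *Return at most $2q+1$ cut points from $Q$, including both ends of $Q$, in time $\tilde O(qL)$. When each $g\in Q$ has weight $2^{S(g)}$, the grid points in the interior of any resulting bin carry at most a $1/q$ fraction of the total weight.*

*Here $\tilde O$ hides factors polylogarithmic in $q$, $L$ and the number of operations.*

The proof is in Appendix B.

## 4 Algorithm for Planar Systems

### 4.1 Overview

The algorithm repeatedly chooses bins and computes a family of small discrepancy. To see why this reveals $y$, fix a vertex $r\neq o$. In the analysis we perturb $y$ slightly to a vector $z$ such that $z-y$ has local extrema only at $o$ and $r$. Each entry then directs its edges by comparing its bins with the numbers $z_e$.

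An entry that is very close to $y$ gets its directions from the perturbation. An entry of a star that is far from $y$ has an incoming and an outgoing edge, by Lemma 2. Apart from exceptional entries, only two stars can therefore have score $0$: the star at $o$, and the star at $r$ when its entry is close to $y$. Euler's formula demands two such stars. So the distribution at $r$ must be concentrated near $y$.

Entries can be exceptional in two ways. A bin may contain $z_e$ in its interior, and reweighting makes this rare. An entry may also be neither very close to $y$ nor far from it, and a suitable size of the perturbation makes this rare.

### 4.2 Parameters

Put
$$\delta=2^{-\lceil\log 4N\rceil},\qquad \Gamma=2^{\Lambda+\lceil\log 8N\rceil},\qquad J=30N,\qquad \delta_j=\delta\,\Gamma^{-j}\quad(0\le j\le J).$$
Let $\eta=\delta_J$, and let the grid $Q$ consist of the multiples of $\eta$ in $[-2^{\Lambda+2},2^{\Lambda+2})$. Then $|Q|=2^L$ for an integer $L=O(N\Lambda)$. Finally, put
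$$q=300N,\qquad T=200NL .$$

### 4.3 Construction

For every edge $e$ of $H^+$ we keep a function $S_e:Q\to\mathbb R$, initially zero. Phase $t=1,\dots,T$ has three steps.

1. Obtain the cut points of each edge $e$ from $S_e$ by Lemma 8.
2. List the entries of all scopes, and compute a family $\mu^t$ by Lemma 7.
3. For every edge $e$ and every bin $B$ of $e$, compute
$$p_e^t(B)=\frac14\sum_{\substack{\tau\ni e\\ \tau\text{ constrained}}}\mu^t_\tau(\text{the bin of }e\text{ is }B),$$
and add it to $S_e(g)$ for all grid points $g$ in the interior of $B$.

From now on, probabilities concerning a scope $\tau$ refer to the following experiment: choose $t$ uniformly from $\{1,\dots,T\}$, and then draw an entry from $\mu_\tau^t$. We denote them by $\Pr_\tau$.

To produce the output, take a spanning tree of $H$ rooted at $o$. For each $r\ne o$, let $e$ be the edge between $r$ and its parent. Estimate $y_e$ by a median of the left endpoint of the bin of $e$, in the experiment for the star at $r$. Estimate each $y_v$ by adding these numbers, with the appropriate signs, along the tree path from $o$ to $v$.

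### 4.4 Correctness

We first show that no grid point is often inside a selected bin.

**Lemma 9.** *For every edge $e$ and every $g\in Q$,*
$$\sum_{\substack{\tau\ni e\\ \tau\text{ constrained}}}\Pr\nolimits_\tau[\,g\text{ is in the interior of the bin of }e\,]\le\frac1{25N}.$$

*Proof.* In each phase, $\sum_Bp_e^t(B)\le1$. We have $2^p\le1+p$ for $p\in[0,1]$, and the interior of each bin carries at most a $1/q$ fraction of the weight. So a phase multiplies $\sum_{g'\in Q}2^{S_e(g')}$ by at most $1+1/q$. The sum starts at $2^L$, and hence at the end
$$S_e(g)\le L+T\log(1+1/q)\le L+\frac{3T}{2q}=\frac{T}{100N}.$$
The left-hand side in the lemma equals $4S_e(g)/T$. ∎

For the analysis, fix a *witness* for every entry of every constrained scope in every phase. This is a satisfying assignment $\xi$ in the product of the selected bins. The *error* of the entry is $\Delta=\max_e|\xi_e-y_e|$, where $e$ ranges over the three edges of the scope.

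**Lemma 10.** *Let $r\ne o$, and let $\pi$ be the probability that the entry of the star at $r$ has error at least $\delta$. Then $\pi\le0.345$.*

*Proof.* We choose a scale, perturb $y$ at that scale, and count scores.

*The scale.* The intervals $[\delta_j,\delta_{j-1})$ for $1\le j\le J$ are disjoint, and there are fewer than $3N$ constrained scopes. So we can fix $j\in\{1,\dots,J\}$ with
$$\sum_{\tau\text{ constrained}}\Pr\nolimits_\tau[\delta_j\le\Delta<\delta_{j-1}]\le\frac{3N}{J}=\frac1{10}.\tag{1}$$

*The perturbation.* Since $H$ is 2-connected, there is a bijection $h:V(H)\to\{1,\dots,N\}$ such that every vertex other than $o$ and $r$ has a neighbor with a smaller number and a neighbor with a larger number. This is the $st$-numbering theorem [13], applied with $s=o$ and $t=r$ after adding the edge $or$ if it is absent. Put
$$z_v=\eta\lfloor y_v/\eta\rfloor+2\delta_jh_v .$$
For every edge $e$ of $H^+$ we have $1\le|h_e|\le N-1$, and $z_e-y_e$ differs from $2\delta_jh_e$ by less than $\eta\le\delta_j$. Hence
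$$z_e-y_e\text{ has the sign of }h_e,\qquad \delta_j<|z_e-y_e|<2N\delta_j.\tag{2}$$
Also $z_e\in Q$, because it is a multiple of $\eta$ of absolute value at most $2^{\Lambda+1}+1/2$.

Given an entry of any scope, direct each of its edges $e$ along the reference orientation if the bin of $e$ has left endpoint at least $z_e$, and against it otherwise. The entry thereby gets a score.

Call an entry of a constrained scope *bad* if its error lies in $[\delta_j,\delta_{j-1})$, or if the bin of one of its edges $e$ contains $z_e$ in its interior. Apply Lemma 9 to each of the $3N-6$ edges with $g=z_e$. This is allowed even though $z$ depends on the run, because the lemma holds for all grid points. Together with (1), it gives
$$\beta:=\sum_{\tau\text{ constrained}}\Pr\nolimits_\tau[\text{bad}]\le\frac1{10}+\frac3{25}=0.22.\tag{3}$$

*Entries that are not bad.* Consider such an entry, with witness $\xi$. If $\xi_e<z_e$, the bin of $e$ starts below $z_e$. If $\xi_e>z_e$, it starts at or above $z_e$, since otherwise $z_e$ would be in its interior. So whenever $\xi_e\ne z_e$, the edge $e$ points in the direction in which $\xi-z$ is positive.

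The entry is either *near*, meaning $\Delta<\delta_j$, or *far*, meaning $\Delta\ge\delta_{j-1}=\Gamma\delta_j$. We distinguish three cases.

- **A near entry of the star at $v\notin\{o,r\}$.** By (2), each $\xi_e-z_e$ is nonzero and has the sign opposite to $h_e$. By the choice of $h$, some edge enters $v$ and some edge leaves it. The score is $2$.
- **A far entry of the star at $v\ne o$.** Here $\varepsilon\Delta/4\ge\varepsilon\Gamma\delta_j/4\ge2N\delta_j$. Read the edges away from $v$. By Lemma 2, $\xi-y$ is at least $2N\delta_j$ on one of them and at most $-2N\delta_j$ on another. By (2), $\xi-z$ is positive on the first and negative on the second. The score is $2$.
- **A triangle.** By (2), $\xi_e\ne z_e$ holds for every edge of a near entry, and for an edge attaining the error of a far entry. Both $\xi$ and $z$ add up to zero around the triangle. So $\xi-z$, read around the triangle, takes a positive and a negative value. The triangle is not a directed cycle, and the score is $-1$.

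*The count.* Let $\Sigma$ be the sum of the expected scores of all scopes. By Observation 5, wedges and the star at $o$ contribute nonnegative amounts, and a bad entry scores at most $2$ less than the values just found. An entry at $r$ that is not bad and has error at least $\delta$ is far. Therefore
$$\Sigma\ \ge\ 2(N-2)+2\pi-(2N-4)-2\beta\ =\ 2\pi-2\beta .$$

On the other hand, Observation 4 gives
$$\Sigma=\sum_\alpha\Big(\Pr\nolimits_{\alpha^+}[\alpha\text{ is mixed}]-\Pr\nolimits_{\alpha^-}[\alpha\text{ is mixed}]\Big).$$
For $\alpha=(e,e')$, being mixed is either the test $A_{z_e,z_{e'}}$ or its complement. Which of the two it is depends only on the reference orientations, so it is the same in both scopes. Hence
$$\Sigma\le\frac1T\sum_{t=1}^T\operatorname{disc}(\mu^t)\le\frac14 .$$
With (3), this gives $\pi\le1/8+\beta\le0.345$. ∎

**Theorem 11.** *Given a planar system of size $N$ and precision $\Lambda$ that has a solution $y$, the algorithm computes a vector $x$ with $\|x-y\|_\infty\le1/2$ in deterministic time $\tilde O(N^6\Lambda^2)$.*

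*Proof.* Let $e$ join $r\ne o$ to its parent. Let $g^-$ be the largest grid point that is at most $y_e-\delta$, and $g^+$ the smallest that is at least $y_e+\delta$. Both are within $2\delta$ of $y_e$.

Draw an entry of the star at $r$. By Lemmas 9 and 10, with probability at least $1-0.345-2/(25N)>1/2$, its error is below $\delta$ and neither $g^-$ nor $g^+$ is in the interior of the bin of $e$. This bin then contains a point strictly between $g^-$ and $g^+$, so it lies inside $[g^-,g^+]$. The median of the left endpoints is therefore within $2\delta$ of $y_e$. Summing along a tree path gives an error of at most $2N\delta\le1/2$.

For the running time, note that grid points have $O(L)$ bits. After orienting the edges of a scope suitably, its constraint asks for a zero of a continuous increasing function. A product of bins contains such a zero exactly when the function is at most $0$ at the lowest corner and at least $0$ at the highest. For each choice of two bins, the possible third bins thus form a range, which binary search finds. Listing all entries takes time
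$$\tilde O(Nq^2L+Nq^3)=\tilde O(N^4\Lambda).$$
Lemma 7 takes time $\tilde O(N^5)$, and the grid operations of a phase take time $\tilde O(NqL)$. Since $\Lambda\ge N$, each of the $T=O(N^2\Lambda)$ phases costs $\tilde O(N^4\Lambda)$. The final medians are found by sorting $O(NqT)$ numbers of $O(L)$ bits, in time $\tilde O(N^5\Lambda^2)$. ∎

## 5 Algorithm for Planar Games

Let $G$ be a planar arena with $n$ vertices, no dead ends, and weights $w$ satisfying $(\star)$. We first move the game to a cubic graph and then write down its equations.

### 5.1 A Cubic Arena

Add three isolated vertices to the underlying simple graph of $G$, and extend the result to a maximal plane graph $G'$. Replace each vertex $v$ of $G'$ by a *ring*: a cycle with one *port* $(v,u)$ for each neighbor $u$, in rotational order. For every edge $uv$ of $G'$, join the ports $(v,u)$ and $(u,v)$.

The resulting graph $H$ is simple, cubic and plane, and has $N=6n+6$ vertices. It is connected and has no bridge, so, being cubic, it is 2-connected. Let the root $o$ be a port of one of the added vertices.

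Each port inherits the owner of its vertex. The added vertices belong to $\mathrm E$. We place weighted *arcs* on the edges of $H$ as follows.

- Every port of $v$ has a *ring arc* to the next port clockwise. Its weight is $+1$ if $v$ belongs to $\mathrm E$ and has a positive loop, or if $v$ belongs to $\mathrm O$ and has no negative loop. Otherwise its weight is $-1$.
- Every edge $(v,u)$ of $G$ with $u\ne v$ gives a *link arc* from $(v,u)$ to $(u,v)$, of weight $(N+1)\,w(v,u)$.

Let $P_{\mathrm X}$ be the set of ports of vertices in $W_{\mathrm X}$. Neither of these sets contains $o$.

We call certain arcs starting in $P_{\mathrm E}$ *allowed*. At ports of $\mathrm O$, all arcs are allowed. At a port $(v,u)$ of $\mathrm E$, only the link arc is allowed if $\rho_{\mathrm E}(v)=u$, and only the ring arc otherwise. Allowed arcs stay in $P_{\mathrm E}$.

Every simple cycle of allowed arcs has weight at least $1$. To see this, first suppose that it contains a link arc. Its link arcs then form a nonempty closed walk in $W_{\mathrm E}$ consistent with $\rho_{\mathrm E}$. By $(\star)$, the cycle has weight at least $(N+1)-N=1$.

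Otherwise the cycle is the whole ring of some $v\in W_{\mathrm E}$. If $v\in V_{\mathrm E}$, then $\rho_{\mathrm E}$ takes the loop at $v$, which is positive by $(\star)$. If $v\in V_{\mathrm O}$, then $(\star)$ excludes a negative loop. In both cases the ring arcs have weight $+1$.

Exchanging the players defines allowed arcs on $P_{\mathrm O}$, all of whose simple cycles have weight at most $-1$.

### 5.2 The Equations

From here on, $u$ and $v$ denote vertices of $H$. Let $c(v,u)$ be $2N$ times the weight of the arc from $v$ to $u$. Put
$$Z=N\big(\max|c|+2\big),\qquad R=Z+2,\qquad \Lambda=\lceil\log(12\cdot3^NR)\rceil,\qquad\varepsilon=2^{-\Lambda}.$$
Fix a spanning tree of $H$ rooted at $o$. Let $\operatorname{par}(v)$ be the parent of $v$, and let $R_v=3^{\operatorname{depth}(v)}R$.

For $x\in\mathbb R^{V(H)}$, let $B_v(x)$ be the maximum of $c(v,u)+x_u$ over the arcs leaving $v$ if $v$ belongs to $\mathrm E$, and the minimum if $v$ belongs to $\mathrm O$. For $v\neq o$, put
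$$C_v(x)=\operatorname{med}\big(x_{\operatorname{par}(v)}-R_v,\ B_v(x),\ x_{\operatorname{par}(v)}+R_v\big),$$
and impose the equation
$$C_v(x)-x_v+\varepsilon\sum_{u\sim v}(x_u-x_v)=0.\tag{4}$$

Clipping every value to a fixed interval would amount to joining every vertex to the root, which destroys planarity. We clip relative to the parent instead. Because the radii grow geometrically, the upper limit will still be positive and the lower limit negative.

The expression $C_v(x)-x_v$ depends only on the three differences $x_u-x_v$, and is nondecreasing and 1-Lipschitz in each. So the slopes of the left-hand side of (4) lie in $[\varepsilon,1+\varepsilon]$. Evaluating it takes a constant number of additions, shifts and comparisons. The equations therefore form a planar system of size $N$ and precision $\Lambda$.

### 5.3 Output

**Lemma 12.** *The system has a solution $y$ with $y_v\ge1$ for all $v\in P_{\mathrm E}$ and $y_v\le-1$ for all $v\in P_{\mathrm O}$.*

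*Proof.* Consider the box given by $x_o=0$ and $|x_v|\le2R_v$. Equation (4) says that
$$x_v=\frac{C_v(x)+\varepsilon\sum_{u\sim v}x_u}{1+3\varepsilon}.$$
Inside the box, $|x_{\operatorname{par}(v)}|\le2R_v/3$. The right-hand side thus has absolute value at most $5R_v/3+1/2\le2R_v$. By Brouwer's theorem, there is a solution $y$ in the box. By (4) and the choice of $\varepsilon$,
$$|C_v(y)-y_v|\le1\qquad(v\ne o).\tag{5}$$

For $v\in P_{\mathrm E}$, let $\varphi_v$ be the least total weight of a walk from $v$ along allowed arcs, where each arc has weight $c-2$ and the empty walk is included. Every simple cycle has weight at least $2N-2N=0$ under these weights. Hence $-Z\le\varphi_v\le0$, and every allowed arc satisfies
$$c(v,u)+\varphi_u\ge\varphi_v+2 .$$

Choose $v\in P_{\mathrm E}$ minimizing $y_v-\varphi_v$; if $P_{\mathrm E}$ is empty, there is nothing to prove about it. Every allowed arc from $v$ satisfies
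$$c(v,u)+y_u\ \ge\ c(v,u)+\varphi_u+y_v-\varphi_v\ \ge\ y_v+2 .$$
One arc is allowed if $v$ belongs to $\mathrm E$, and all are allowed if it belongs to $\mathrm O$. In either case $B_v(y)\ge y_v+2$, which exceeds $C_v(y)$ by (5). So the median defining $C_v(y)$ equals the upper limit:
$$C_v(y)=y_{\operatorname{par}(v)}+R_v\ge R_v/3\ge R .$$
By (5), $y_v\ge R-1$. For every $u\in P_{\mathrm E}$, the choice of $v$ now gives
$$y_u\ge\varphi_u+y_v-\varphi_v\ge-Z+R-1=1 .$$
The proof for $P_{\mathrm O}$ follows by exchanging the players and reversing all signs. ∎

**Theorem 13.** *The winning regions of a planar mean-payoff game with $n$ vertices and integer weights of absolute value at most $w_{\max}\geq1$ can be computed deterministically in time $\tilde O(n^6(n+\log w_{\max})^2)$.*

*Proof.* Establish $(\star)$ as in Section 2.2 and construct the system above. It has $N=O(n)$ and $\Lambda=O(n+\log w_{\max})$, and its construction is dominated by the time needed to solve it. Theorem 11 approximates the solution from Lemma 12 to within $1/2$. A vertex lies in $W_{\mathrm E}$ exactly when the approximation is positive at its ports. ∎

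For a parity game, the weights from Section 2.2 satisfy $(\star)$ and have $O(n\log n)$ bits. The same proof gives the main result.

**Corollary 14.** *Parity games on planar arenas with $n$ vertices and arbitrarily many ranks can be solved deterministically in time $\tilde O(n^8)$.*

## 6 Conclusions and Further Work

Planarity makes parity games tractable for a different reason than bounded width does. Instead of small interfaces, it provides a linear identity that forces nearly consistent local distributions to agree with the global solution.

We have not improved the exponent for arbitrary graphs. The count in Lemma 10 uses the whole Euler characteristic of the sphere, one unit for the root and one for the vertex under examination, so it already gives no information on the torus. Bounded genus and excluded minors are the natural next cases. Our algorithm is also sequential. We do not know whether planar parity games with arbitrarily many ranks lie in $\mathrm{NC}$, as those of bounded tree-width do.

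## References

1. T. Banchoff. Critical points and curvature for embedded polyhedra. *J. Differential Geometry* 1, 1967.
2. C. S. Calude, S. Jain, B. Khoussainov, W. Li, F. Stephan. Deciding parity games in quasipolynomial time. *STOC*, 2017.
3. K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.
4. C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
5. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8, 1979.
6. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.
7. A. Rakhlin, K. Sridharan. Optimization, learning, and games with predictable sequences. *NIPS*, 2013.
8. J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.
9. J. Fearnley, S. Schewe. Time and parallelizability results for parity games with bounded treewidth. *ICALP*, 2012.
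10. M. Ganardi. Parity games of bounded tree- and clique-width. *FoSSaCS*, 2015.
11. S. J. Gortler, C. Gotsman, D. Thurston. Discrete one-forms on meshes and applications to 3D mesh parameterization. *Computer Aided Geometric Design* 23, 2006.
12. M. Jurdziński. Deciding the winner in parity games is in UP ∩ co-UP. *Inf. Process. Lett.* 68, 1998.
13. A. Lempel, S. Even, I. Cederbaum. An algorithm for planarity testing of graphs. In *Theory of Graphs*, Gordon and Breach, 1967.
14. N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2, 1988.
15. T. Lu, H. Xiao, Q. Fang. A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions. arXiv:2611.35463, 2026.
16. J. Obdržálek. Fast mu-calculus model checking when tree-width is bounded. *CAV*, 2003.
17. J. Obdržálek. Clique-width and parity games. *CSL*, 2007.
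18. OpenAI. Strongly polynomial linear programming. Preprint, 2026.
19. K. Staniszewski. Parity games of bounded tree-depth. arXiv:2211.02926, 2022.
20. V. Syrgkanis, A. Agarwal, H. Luo, R. E. Schapire. Fast convergence of regularized learning in games. *NIPS*, 2015.
21. M. J. Wainwright, M. I. Jordan. Graphical models, exponential families, and variational inference. *Found. Trends Mach. Learn.* 1, 2008.

## A Proof of Lemma 7

We use optimistic multiplicative weights [7], with the following bound from [20, Proposition 7]. Let $u^1,\dots,u^k\in\mathbb R^K$ be arbitrary, let $u^0=0$, and let $\lambda>0$. Let $x^s$ be the probability vector proportional to $\exp\big(\lambda(u^{s-1}+\sum_{i<s}u^i)\big)$, taken coordinatewise. Then every probability vector $x$ satisfies
$$\sum_{s=1}^k\langle x-x^s,u^s\rangle\le\frac{\ln K}{\lambda}+\lambda\sum_{s=1}^k\|u^s-u^{s-1}\|_\infty^2-\frac1{4\lambda}\sum_{s=2}^k\|x^s-x^{s-1}\|_1^2.\tag{6}$$

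Each angle has $O(N^2)$ distinct tests. Let $\nu$ assign to every angle $\alpha$ a distribution $\nu_\alpha$ on pairs $(A,\sigma)$, where $A$ is a test and $\sigma=\pm1$. Define the bilinear function
$$\Phi(\mu,\nu)=\sum_\alpha\mathbb E_{(A,\sigma)\sim\nu_\alpha}\Big[\sigma\big(\mu_{\alpha^+}(A)-\mu_{\alpha^-}(A)\big)\Big].$$
Then $\max_\nu\Phi(\mu,\nu)=\operatorname{disc}(\mu)$. Since a family of discrepancy zero exists, $\min_\mu\Phi(\mu,\nu)\le0$ for every $\nu$.

Run one learner for each angle and one for each scope, with $\lambda=1/8$. The payoff vector of an angle is the gradient of $\Phi$ in $\nu_\alpha$. The payoff vector of a scope is the negated gradient in $\mu_\tau$. Each learner receives its payoff vector rounded to within $\zeta\le1$ in every coordinate.

Call an angle and a scope containing it *partners*. Every learner has at most three partners. Each coordinate of its exact payoff is a sum of linear forms in their distributions, with coefficients in $[-1,1]$. The rounded payoffs therefore satisfy $\|u^1\|_\infty\le4$ and, for $s\ge2$,
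$$\|u^s-u^{s-1}\|_\infty^2\le4\sum_{\text{partners }\ell}\|x_\ell^s-x_\ell^{s-1}\|_1^2+16\zeta^2 .$$

Sum (6) over all $O(N)$ learners. Each term $\|x_\ell^s-x_\ell^{s-1}\|_1^2$ has coefficient at most $12\lambda-1/(4\lambda)<0$ and can be dropped. Passing back to exact payoffs costs $O(kN\zeta)$. Writing $(\mu^s,\nu^s)$ for the distributions at step $s$, we obtain
$$\max_\nu\sum_{s=1}^k\Phi(\mu^s,\nu)-\min_\mu\sum_{s=1}^k\Phi(\mu,\nu^s)\le O(N\log N)+O(kN\zeta).$$
The left-hand side is at least $k\operatorname{disc}(\bar\mu)$, where $\bar\mu$ is the average of the $\mu^s$. Suitable choices $k=O(N\log N)$ and $\zeta=\Theta(1/N)$ give $\operatorname{disc}(\bar\mu)\le1/8$. There are $O(N^4)$ entries in total, so $\bar\mu$ can be rounded to a family with $O(\log N)$-bit probabilities and discrepancy at most $1/4$.

It remains to bound the cost of a step. Sums of rounded payoffs are stored exactly, with $O(\log N)$ bits per coordinate. From them, the distributions can be evaluated to any inverse-polynomial accuracy in polylogarithmic time per coordinate, which suffices to compute the next payoffs within $\zeta$.

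The pair marginals of a scope take $O(N^3)$ operations. Two-dimensional prefix sums give, in $O(N^2)$ operations per angle, the probabilities of all tests and the contribution of $\nu_\alpha$ to every pair of bins. The payoff of an entry is a sum of three such contributions. A step therefore takes time $\tilde O(N^4)$, and all $k$ steps take time $\tilde O(N^5)$. ∎

## B Proof of Lemma 8

Identify $Q$ with the leaves of a complete binary tree of depth $L$, and create nodes only when they are visited. An interval is a union of $O(L)$ subtrees, whose roots have $O(L)$ ancestors in total. Record an addition exactly at these roots, so that $S(g)$ is the sum of the records on the path to $g$.

Each node also stores an approximation to the logarithm of the total weight of its subtree, ignoring the records at its proper ancestors. For an untouched subtree, this number is its height. After an addition, recompute the numbers at the affected nodes from the bottom up, with rounding error at most $\kappa$ at each node. The map $(a,b)\mapsto\log(2^a+2^b)$ is 1-Lipschitz in the maximum norm. Every stored number thus has error at most $(L+1)\kappa$, regardless of how many operations have occurred.

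Normalize the total weight to $1$. During a descent from the root, the stored numbers give the weight of the current subtree and the weight to its left, each with additive error $O(L^2\kappa)$. Take $\kappa$ to be a sufficiently small constant multiple of $1/(qL^2)$. For each $0<i<2q$, one descent then finds a point $g_i$ such that
$$\operatorname{weight}\{g<g_i\}\le\frac{i}{2q}+\frac1{4q},\qquad \operatorname{weight}\{g\le g_i\}\ge\frac{i}{2q}-\frac1{4q}.$$
The endpoints $g_0=\min Q$ and $g_{2q}=\max Q$ satisfy these inequalities too. Return $g_0,\dots,g_{2q}$, sorted and without repetitions.

The interior of a bin contains none of these points, so it lies in $(g_i,g_{i+1})$ for some $i$. Its weight is at most $1/(2q)+2/(4q)=1/q$. Every update or descent visits $O(L)$ nodes and spends polylogarithmic time at each. ∎
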